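\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\BPP}{\textup{\textsf{BPP}}}
\newcommand{\spp}{\textup{MD-SPP}}
\newcommand{\rspp}{\textup{MD-RSPP}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\parbox{0.97\linewidth}{#1\\[2pt]
\textbf{Input:} #2\\[2pt]\textbf{Task:} #3}}\medskip}

\title{Approximability of Efficient Sortation}
\author{Claude}
\date{Autonomous unpublished manuscript}

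\begin{document}
\maketitle

\begin{abstract}
Sort points are a scarce resource in parcel networks. Van Dyk, Klause, Koenemann and Megow (IPCO 2024) modeled their allocation as the search for a subgraph of minimum outdegree in the transitive closure of a digraph that connects given commodities along their routes. They approximated this problem on special trees and asked for good approximation algorithms on arbitrary networks. Ganian, Hoang and Wietheger (MFCS 2026) studied its exact complexity, together with that of a variant in which the routes are free. We show that for both problems the best achievable approximation ratio is a polynomial in the number $n$ of vertices:
\begin{enumerate}
\item For fixed routes, we give an $\widetilde O(n^{1/3})$-approximation and show that this exponent is optimal for the natural linear program. We prove that it is \NP-hard to distinguish optimum at most $2$ from optimum larger than $n^{1/8-\eps}$.
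\item For free routes, we give an $\widetilde O(n^{1/2})$-approximation and prove that it is \NP-hard to distinguish optimum at most $2$ from optimum larger than $n^{1/40}$.
\item For fixed routes, all trees admit an $O(\log^2 n)$-approximation, while a polynomial factor is \NP-hard already on networks of treewidth two.
\end{enumerate}
Our reductions start from \textsc{Exact Cover} and do not use the PCP theorem.
\end{abstract}

\section{Introduction}

Many questions in the design of logistical and communication networks ask for a subgraph that connects prescribed vertices while keeping all degrees small. For spanning trees of undirected graphs, this can be done up to an additive error of one~\cite{FR,SL}. Directed problems of this kind are understood far less well. This article is about one of them, which originates in \emph{parcel sortation}.

A facility in a parcel network needs one \emph{sort point} for each downstream facility to which it sends a separate stream of parcels, and it has room for only a few. A stream need not be addressed to the next facility on its way, since it can be packed into containers that pass through several facilities unopened. Van Dyk, Klause, Koenemann and Megow~\cite{VKKM} turned this into a problem on digraphs. A sort point at $u$ for $v$ is an edge $(u,v)$ of the transitive closure $\tc(D)$ of the network $D$, and all commodities must be delivered with as few sort points per facility as possible. In their model, every commodity comes with a route. Ganian, Hoang and Wietheger~\cite{GHW} added a variant in which the routes can be chosen. We study the optimization versions of both.

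\problembox{\textsc{Min-Degree Sort Point Problem} (\spp)}
{A digraph $D$ and a set $K$ of commodities $(s,t,P)$, where the \emph{route} $P$ is a directed $s$-$t$-path in $D$.}
{Minimize the maximum outdegree of a graph $H\subseteq\tc(D)$ such that $H\cap\tc(P)$ contains an $s$-$t$-path for every $(s,t,P)\in K$.}

\problembox{\textsc{Min-Degree Routing and Sort Point Problem} (\rspp)}
{A digraph $D$ and a set $K$ of commodities $(s,t)$.}
{Minimize the maximum outdegree of a graph $H\subseteq\tc(D)$ that contains an $s$-$t$-path for every $(s,t)\in K$.}

Van Dyk et al.~\cite{VKKM} showed that \spp\ is \NP-hard on stars. They solved single-source trees exactly, out-trees up to an additive error of one, and stars up to a factor of two. They also reduced general trees to so-called junction trees at the cost of a logarithmic factor, and named approximation on arbitrary networks as a challenging open problem. Ganian et al.~\cite{GHW} obtained fixed-parameter algorithms for both problems and proved that deciding whether the optimum is at most two is \NP-hard, which rules out ratios below $3/2$. To our knowledge, nothing between this constant and the trivial ratio $n=|V(D)|$ was known for arbitrary networks.

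\subsection{Contributions}

We show that the approximability of both problems is polynomial in $n$: we give algorithms with sublinear ratios, and prove that the ratio $n^{o(1)}$ is impossible unless $\mathsf P=\NP$. Table~\ref{tab:results} lists the bounds.

In Section~\ref{sec:alg} we round the natural linear program. For \spp, this gives the ratio $\widetilde O(n^{1/3})$. The rounding lets the source of each commodity reach $n^{1/3}$ vertices of its route, and lets $n^{1/3}$ \emph{later} vertices reach the destination. A sparse random graph then joins the two sets.

Section~\ref{sec:fixed} contains our main result: for \spp, it is \NP-hard to distinguish optimum at most $2$ from optimum larger than $n^{1/8-\eps}$. In particular, the hardness at outdegree two from~\cite{GHW} persists when the algorithm may use polynomially many sort points per facility. We write \textsc{Exact Cover} as a subset-sum problem on polynomials, and let a commodity verify a solution by following the values of its partial sums at two random points. A graph of small outdegree amounts to a short list of permitted values for each point. We show that whatever survives the lists of both points is explained by a small set of true partial sums, and that this set does not grow from one step to the next. The obstacle specific to sortation is that \emph{any} two vertices of a route may be joined, so a solution may skip parts of the verification or jump between its states. We overcome this by laying out the routes at random. The same layout shows that the linear program has integrality gap $n^{1/3-\eps}$.

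Section~\ref{sec:free} treats \rspp, where there are no routes to hold the verification and it has to be enforced by the network itself. In Section~\ref{sec:struct} we locate the boundary in terms of treewidth for fixed routes. All trees, including junction trees, admit the ratio $O(\log^2n)$, whereas treewidth two is already polynomially hard.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Networks & Variant & Upper bound & Lower bound\\
\midrule
arbitrary & \spp & $O(n^{1/3}\log(n|K|))$, Thm.~\ref{thm:alg} & $n^{1/8-\eps}$, Thm.~\ref{thm:main}\\
 & & & $n^{1/6-\eps}$ if $\NP\not\subseteq\BPP$, Thm.~\ref{thm:main}\\
 & & & $n^{1/3-\eps}$ for the LP, Thm.~\ref{thm:gap}\\
arbitrary & \rspp & $O(n^{1/2}\log n)$, Thm.~\ref{thm:alg} & $n^{1/40}/2$, Thm.~\ref{thm:free}\\
\midrule
trees & \spp & $O(\log^2n)$, Thm.~\ref{thm:trees} & $3/2-\eps$, \cite{GHW}\\
treewidth two & \spp & $O(n^{1/3}\log(n|K|))$, Thm.~\ref{thm:alg} & $n^{1/17-\eps}$, Thm.~\ref{thm:tw}\\
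\bottomrule
\end{tabular}
\caption{Approximation ratios. The algorithms are randomized. Lower bounds assume $\mathsf P\ne\NP$ unless stated otherwise; the one for the linear program is unconditional.}
\label{tab:results}
\end{table}

\paragraph{Related techniques.}
The classical lower bounds for directed Steiner forest~\cite{DK} and lowest-degree spanners~\cite{CD} go through \textsc{Label Cover} and stop short of polynomial factors in $n$. Polynomial hardness for shortcuts and transitive-closure spanners was derived from the Projection Games Conjecture~\cite{CJMN}. Our reductions are direct, but borrow several known ideas. Umans~\cite{Umans} created polynomial gaps for monotone minimization problems by encoding witnesses with dispersers. Hoppenworth, Long, Mahabadi and Tarnawski~\cite{HLMT} used lists of values of polynomials and a Johnson-type bound for an unconditional lower bound in online network design. Routing digit by digit through random intermediate vertices is due to Valiant and Brebner~\cite{VB}, and forcing paths by strict convexity goes back to Behrend~\cite{Behrend} and Hesse~\cite{Hesse}. Our algorithms follow Berman et al.~\cite{BBMRY} in combining randomized rounding with a union bound over a restricted family of cuts.

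\section{Preliminaries}

For a positive integer $k$, let $[k]=\{1,\dots,k\}$.

\subsection{Problem-Specific Definitions}

The transitive closure $\tc(D)$ has an edge $(u,v)$ whenever $u\neq v$ and $D$ contains a directed $u$-$v$-path. The \emph{outdegree} of a graph is its maximum outdegree, and $\OPT$ denotes the optimum of an instance. We assume that $K\ne\emptyset$ and that no commodity has $s=t$. As in~\cite{GHW}, two commodities of \spp\ may differ only in their routes. An instance of \rspp\ with an unreachable destination has $\OPT=\infty$; this case is easy to recognize and our algorithms exclude it.

For a commodity $\kappa=(s,t,P)$, let $D_\kappa=\tc(P)$. For $\kappa=(s,t)$, let $D_\kappa$ be the subgraph of $\tc(D)$ induced by the vertices on $s$-$t$-walks. A graph $H$ \emph{serves} $\kappa$ if $H\cap D_\kappa$ contains an $s$-$t$-path. A \emph{cut} of $\kappa$ is a set $X\subseteq V(D_\kappa)$ with $s\in X$ and $t\notin X$, and $H$ \emph{crosses} it if an edge of $H\cap D_\kappa$ leaves $X$.

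An instance of \spp\ is \emph{ordered} if its vertices have a linear order in which every route is increasing. Any family of increasing sequences defines such an instance, with a transitive tournament as $D$.

\begin{lemma}\label{lem:two}
Given an instance $\I$ of either problem and $T\in[n]$, one can compute in polynomial time an instance $\I'$ of the same problem with $nT$ vertices such that $\OPT(\I)\le T\cdot\OPT(\I')$, and $\OPT(\I)\le T$ implies $\OPT(\I')\le2$. Ordered instances stay ordered and acyclic networks stay acyclic.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by a path $v^1,\dots,v^T$ and each edge $(u,v)$ by $(u^T,v^1)$. A commodity from $s$ to $t$ now leads from $s^1$ to $t^1$, and its route, if it has one, is expanded accordingly. Contracting the new paths turns a solution of $\I'$ into a solution of $\I$ and multiplies the outdegree by at most $T$. Conversely, given a solution of $\I$ with outdegree at most $T$, take all edges $(u^i,u^{i+1})$, and take $(u^i,v^1)$ whenever $v$ is the $i$-th out-neighbor of $u$.
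\end{proof}

\subsection{Polynomials}

Representing a set by the polynomial whose coefficients form its indicator vector, we can state the \NP-hardness of \textsc{Exact Cover}~\cite{Karp} as follows.

\begin{fact}\label{fact:xc}
Given polynomials $a_1,\dots,a_m,b$ of degree less than $m$ with coefficients in $\{0,1\}$, it is \NP-hard to decide whether $b=\sum_{k}x_ka_k$ for some $x\in\{0,1\}^m$.
\end{fact}

The answer does not change if we reduce the coefficients modulo a prime larger than $m$. By padding, we may assume that $a_1=0$ and that $m$ exceeds any given constant. For a solution $x$, we write $g_k=\sum_{i\le k}x_ia_i$ for its \emph{partial sums}, so $g_0=0$ and $g_m=b$. We also need a weak form of the Johnson bound~\cite{Johnson}.

\begin{lemma}\label{lem:johnson}
Let $G$ be a set of polynomials of degree at most $m$ over $\F_q$ and let $L\subseteq\F_q^2$. At most $|L|+m|G|^2$ pairs $(g,p)\in G\times\F_q$ satisfy $(p,g(p))\in L$.
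\end{lemma}

\begin{proof}
An element of $L$ that lies on $j$ polynomials of $G$ contributes $j\le1+\binom j2$ pairs, and two distinct polynomials of $G$ agree on at most $m$ points.
\end{proof}

\section{Approximation Algorithms}\label{sec:alg}

Both problems have the following relaxation, with a variable $x_e\ge0$ for each edge of $\tc(D)$:
\[
\min T\quad\text{s.t.}\quad \sum_{v}x_{(u,v)}\le T\ \ \text{for all }u,\qquad
\sum_{e\in E(D_\kappa)\text{ leaving }X}x_e\ge1\ \ \text{for all $\kappa\in K$ and cuts $X$ of $\kappa$}.
\]
It can be solved in polynomial time, using minimum cuts for separation. Its value $\LP$ satisfies $1\le\LP\le\OPT<n$. We fix an optimal solution $x$.

\begin{lemma}\label{lem:sample}
Suppose that for each commodity we single out at most $N$ of its cuts. Let $\gamma=\ln(10|K|N)$, and let $H_1$ contain each edge $e$ independently with probability $\min\{1,\gamma x_e\}$. With probability at least $4/5$, the graph $H_1$ crosses all these cuts and has outdegree $O(\gamma\,\LP+\log n)$.
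\end{lemma}

\begin{proof}
Each cut is missed with probability at most $\exp(-\gamma)$, so some cut is missed with probability at most $1/10$. Every vertex has expected outdegree at most $\gamma\,\LP$. By the Chernoff bound, it exceeds $O(\gamma\,\LP+\log n)$ with probability at most $1/(10n)$.
\end{proof}

Note that only the number $N$ is needed to sample $H_1$; the cuts are never listed.

\begin{theorem}\label{thm:alg}
There are randomized polynomial-time algorithms that, with probability at least $1/2$, find a solution of outdegree $O(n^{1/3}\,\LP^{2/3}\log(n|K|))$ for \spp\ and of outdegree $O(n^{1/2}\,\LP^{1/2}\log n)$ for \rspp.
\end{theorem}

\begin{proof}
We begin with \spp. Let $r=\lceil(n/\LP)^{1/3}\rceil$. For a commodity with route $(s=v_0,\dots,v_\ell=t)$, we single out all cuts of the form
\[
U'\cup(\{v_{i+1},\dots,v_\ell\}\setminus W'),\quad\text{where } s\in U'\subseteq\{v_0,\dots,v_i\},\ \ t\in W'\subseteq\{v_{i+1},\dots,v_\ell\},\ \ |U'|,|W'|\le r.
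\]
There are at most $N=n^{2r+1}$ of them. Sample $H_1$ as in Lemma~\ref{lem:sample}. Independently, let $H_2$ contain each edge of $\tc(D)$ with probability $\min\{1,\ln(10|K|)/r^2\}$. We output $H_1\cup H_2$.

Suppose that $H_1$ crosses all the singled-out cuts but does not serve $\kappa$. In $H_1\cap D_\kappa$, let $U$ be the set of vertices reachable from $s$ and $W$ the set of vertices that reach $t$. These sets are disjoint. For $0\le i<\ell$, put $U_i=U\cap\{v_0,\dots,v_i\}$ and $W_i=W\cap\{v_{i+1},\dots,v_\ell\}$. All edges of $D_\kappa$ point forward, so an edge leaving the cut $U_i\cup(\{v_{i+1},\dots,v_\ell\}\setminus W_i)$ either leaves $U$ or enters $W$. Hence $H_1$ does not cross this cut, and therefore $|U_i|>r$ or $|W_i|>r$ for every $i$.

As $|W_{\ell-1}|=1$, we have $|U_{\ell-1}|>r$. As $|U_0|=1$, there is an index $i$ with $|U_i|=r$, and then $|W_i|>r$. All edges from $U_i$ to $W_i$ belong to $D_\kappa$, and any one of them completes an $s$-$t$-path. The graph $H_2$ misses all of them with probability at most $1/(10|K|)$. By the Chernoff bound, $H_2$ has outdegree $O((n/r^2+1)\log(n|K|))$ with probability at least $9/10$. So with probability at least $3/5$, the output is a solution of outdegree $O((r\,\LP+n/r^2)\log(n|K|))$, as claimed.

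For \rspp, let $r=\lceil(n/\LP)^{1/2}\rceil$, single out the at most $n^r$ cuts with at most $r$ vertices, and sample the edges of $H_2$ with probability $\min\{1,\ln(10|K|)/r\}$. If $H_1$ crosses these cuts but does not serve $\kappa$, then $s$ reaches more than $r$ vertices in $H_1\cap D_\kappa$. Each of them has an edge to $t$ in $D_\kappa$, and $H_2$ misses all these edges with probability at most $1/(10|K|)$. Since $|K|\le n^2$, the outdegree is $O((r\,\LP+n/r)\log n)$.
\end{proof}

\section{Lower Bounds for Fixed Routes}\label{sec:fixed}

Our proof has two independent ingredients. The first is a way to lay out an acyclic graph along a random route, such that a solution of small outdegree is forced to follow the graph. The second is the choice of the graphs, which encodes Fact~\ref{fact:xc}.

\subsection{Random Routes}

Let $B$ be a prime, let $f\ge1$ and $d\ge2f$ be integers, and put $q=B^f$, $M=B^d$ and $\Gamma=\F_B^d$. We identify $\F_q$ with the vector space $\F_B^f$. For $p\in\F_q$, let $\bar p\in\Gamma$ have $p$ in coordinates $f+1,\dots,2f$ and zeros elsewhere. A \emph{literal} is a pair $(p,y)\in\F_q^2$.

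\begin{definition}
A \emph{skeleton} is a digraph whose \emph{nodes} are arranged in levels $0,\dots,\Lambda$ and whose \emph{arcs} lead from one level to the next, with the following properties.
\begin{itemize}
\item Level $0$ consists of a single \emph{start} node with at least one outgoing arc, and level $\Lambda$ of a single \emph{end} node with at least one incoming arc.
\item Some of the levels $1,\dots,\Lambda-1$, no two of them consecutive, are \emph{check levels}. Their nodes are called \emph{checks} and all other nodes are \emph{plain}. Every check carries a literal and has exactly one incoming and one outgoing arc.
\item No arc leads from a node with several outgoing arcs to a node with several incoming arcs.
\end{itemize}
\end{definition}

A skeleton defines a random commodity on the lexicographically ordered vertex set
\[
V=\{0,\dots,\Lambda-1\}\times\{0,\dots,d\}\times\Gamma .
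\]
Each node $\alpha$ draws a uniform $\xi_\alpha\in\Gamma$; these vectors are required to be $4$-wise independent. If $\alpha$ is plain, let $u_\alpha=u'_\alpha=\xi_\alpha$. If $\alpha$ is a check with literal $(p,y)$, obtain $u_\alpha$ from $\xi_\alpha$ by overwriting the first $f$ coordinates with $y$, and let $u'_\alpha=u_\alpha+\bar p$. The \emph{segment} of an arc $(\alpha,\beta)$ that leaves level $\ell$ consists of the vertices $(\ell,j,z_j)$ for $0\le j\le d$, where $z_j$ takes its first $j$ coordinates from $u_\beta$ and the others from $u'_\alpha$. The route of the commodity lists the union of all segments in increasing order. Its source is $(0,0,\xi_{\rm start})$ and its destination is $(\Lambda-1,d,\xi_{\rm end})$.

The intended solutions use two kinds of edges.
\begin{itemize}
\item \emph{Basic edges} lead from $(\ell,j-1,z)$ to $(\ell,j,z')$ whenever $z$ and $z'$ agree outside coordinate $j$, and from $(\ell-1,d,z)$ to $(\ell,0,z)$ whenever $\ell$ is not a check level.
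\item For a check level $\ell$, the \emph{check edges} of level $\ell$ lead from $(\ell-1,d,z)$ to $(\ell,0,z+\bar p)$ for all $p\in\F_q$. Such an edge has the literal $(p,y)$, where $y$ consists of the first $f$ coordinates of $z$.
\end{itemize}
A vertex is the tail either of at most $B$ basic edges or of $q$ check edges. Every path from the start to the end of the skeleton yields a path that serves the commodity. It consists of basic edges and of one check edge per check, with the same level and literal as the check.

Now fix an arbitrary graph $H$ on $V$ with outdegree at most $\Delta$. A check is \emph{open} if $H$ has an edge from the segment of its incoming arc to the segment of its outgoing arc, and \emph{closed} otherwise. The neighbors of a check are plain, so the probability that it is open depends only on its level $\ell$ and its literal $(p,y)$. We denote this probability by $\pi_\ell(p,y)$.

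\begin{lemma}\label{lem:open}
For every check level $\ell$ and every $y\in\F_q$, we have $\sum_{p\in\F_q}\pi_\ell(p,y)\le(d+1)^2\Delta$.
\end{lemma}

\begin{proof}
Consider a check $\alpha$ and fix one of the $(d+1)^2$ ways of choosing a position in each of its two segments. For $\eta\in\Gamma$, let $\pi(\eta)$ be the probability that $H$ joins the two vertices in these positions when we set $u'_\alpha=u_\alpha+\eta$. If $\eta$ is uniform, then the second vertex is uniform among $M$ vertices and independent of the first. Thus $\frac1M\sum_\eta\pi(\eta)\le\Delta/M$, and in particular $\sum_p\pi(\bar p)\le\Delta$.
\end{proof}

A skeleton is \emph{$w$-balanced} if for every $v\in V$, the expected number of segments containing $v$ is at most $w/M$. Let $Z$ be the random set of nodes that can be reached from the start without leaving a closed check.

\begin{lemma}\label{lem:follow}
Let $A$ be a fixed set of arcs in a $w$-balanced skeleton. Suppose that, with probability at least $3/4$, the end is not in $Z$ and all arcs with head in $Z$ belong to $A$. If $|A|(d+1)\Delta w/M\le1/4$, then $H$ serves the random commodity with probability at most $1/2$.
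\end{lemma}

\begin{proof}
A \emph{jump} is an edge of $H$ from the segment of an arc $e\in A$ to the segment of an arc that shares no node with $e$. Two such segments are independent. There are $|A|(d+1)$ positions for the tail of a jump, each tail has at most $\Delta$ out-neighbors, and the skeleton is $w$-balanced. So a jump exists with probability at most $|A|(d+1)\Delta w/M\le1/4$.

Assume that there is no jump and that the event in the statement occurs. Let $U$ be the union of the segments of all arcs with head in $Z$. It contains the source but not the destination. We show that $H$ does not cross this cut. Let $(u,v)$ be an edge of $H$, where $u$ lies in the segment of an arc $(\alpha,\beta)$ with $\beta\in Z$, and $v>u$ lies in the segment of an arc $e'$. As there is no jump, $e'$ shares a node with $(\alpha,\beta)$. As $v>u$, it is not on an earlier level. This leaves three cases.
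\begin{itemize}
\item The head of $e'$ is $\beta$, which is in $Z$.
\item The tail of $e'$ is $\alpha$ and its head is not $\beta$. Then $\alpha$ has several outgoing arcs, so it is plain and is the only in-neighbor of $\beta$. Hence $\alpha\in Z$, and the head of $e'$ is in $Z$.
\item The tail of $e'$ is $\beta$. If $\beta$ is a check, then the edge $(u,v)$ shows that it is open. So the head of $e'$ is in $Z$.
\end{itemize}
In all cases $v\in U$.
\end{proof}

\subsection{Fingerprints and Lists}

Consider an instance $a_1,\dots,a_m,b$ of Fact~\ref{fact:xc} over $\F_B$, where $B>4m+5$. Let $S$ consist of $b$ and all subset sums of $a_1,\dots,a_m$, so $|S|\le2^m+1$. A \emph{fingerprint family} assigns to each \emph{point} $p\in\F_q$ an $\F_B$-affine map $h_p$ from the polynomials of degree less than $m$ to $\F_q$.

\begin{definition}
Let $\rho,\mu$ be positive integers and $R=B\mu^2$. A fingerprint family is \emph{$(\rho,\mu)$-good} if $q\ge B^2R$ and the following hold.
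\begin{itemize}
\item[(F1)] For all $g\in S$ and $y\in\F_q$, at most $B$ points $p$ satisfy $h_p(g)=y$.
\item[(F2)] For all $g\in S\setminus\{b\}$, at most $B$ points $p$ satisfy $h_p(g)=h_p(b)$.
\item[(F3)] For all $G\subseteq S$ with $|G|\le2R$ and all $L\subseteq\F_q^2$ with $|L|\le\rho q$, there is a set $X$ of at most $q/B$ points such that at most $\mu q$ pairs $(g,p)\in G\times(\F_q\setminus X)$ satisfy $(p,h_p(g))\in L$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
Fix positive integers $\lambda$ and $j$ with $j^2\ge2\lambda+7$. Let $m$ be sufficiently large and $\rho=B^{\lambda+2}$.
\begin{itemize}
\item[(a)] For $\mu=B^{\lambda+3}$ and $q=B^{3\lambda+12}$, the family $h_p(g)=g(p)+p^m$ is $(\rho,\mu)$-good.
\item[(b)] For $\mu=B^{\lambda+j+2}$ and $q=B^{2\lambda+3j+6}$, independent uniformly random affine maps $h_p$ form a $(\rho,\mu)$-good family with probability at least $9/10$.
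\end{itemize}
\end{lemma}

\begin{proof}
In (a), we have $R=B^{2\lambda+7}$. Properties (F1) and (F2) hold because a nonzero polynomial of degree at most $m$ has at most $m$ roots. For (F3), take $X=\emptyset$. Lemma~\ref{lem:johnson} bounds the number of pairs by $\rho q+4mR^2=(1+4m)B^{4\lambda+14}\le\mu q$.

In (b), we have $R=B^{2\lambda+2j+5}$ and $q=B^{j+1}R$. Each of (F1) and (F2) fails with probability at most $|S|\,q\binom qBq^{-B}\le|S|\,q/B!$, which tends to $0$. For (F3), we use a standard argument for linear hashing (cf.~\cite{ADMPT}). Fix $G$, and call $p$ \emph{bad} if $h_p$ takes the same value on more than $B^j$ elements of $G$. In that case it takes the same value on $j+2$ affinely independent elements. So $p$ is bad with probability at most
\[
(2R)^{j+2}q^{-(j+1)}=2^{j+2}B^{2\lambda+4-j^2}\le B^{-2}.
\]
The probability that $q/B$ points are bad is therefore at most $\binom q{q/B}B^{-2q/B}\le2^{-q/B}\le2^{-BR}$. There are at most $2^{2(m+1)R}$ sets $G$, so with probability tending to $1$ this happens for none of them. Let $X$ be the set of bad points. Each literal of $L$ whose point is outside $X$ accounts for at most $B^j$ pairs, and $B^j\rho q=\mu q$.
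\end{proof}

Fix a $(\rho,\mu)$-good family. For two points $p_1,p_2$, write $h(g)=(h_{p_1}(g),h_{p_2}(g))$. The \emph{states} for this pair of points are the \emph{initial} state $(0,h(0))$, the \emph{final} state $(m,h(b))$, and all $(k,y)$ with $0<k<m$ and $y=(y_1,y_2)\in\F_q^2$. We call $k$ the \emph{stage} of $(k,y)$. The \emph{successors} of $(k-1,y)$ are those of $(k,y)$ and $(k,y+h(a_k)-h(0))$ that are states. Since $h$ is affine, a successor of $(k-1,h(g))$ is $(k,h(g))$ or $(k,h(g+a_k))$.

Given \emph{lists} $L_0,\dots,L_m$ of literals, a state $(k,y)$ is \emph{live} if $(p_1,y_1)$ and $(p_2,y_2)$ both belong to $L_k$. It is \emph{reached} if it is live and is either the initial state or a successor of a reached state. The next lemma is the source of the gap.

\begin{lemma}\label{lem:lists}
Suppose that $b$ is not a subset sum of $a_1,\dots,a_m$ and that $|L_k|\le\rho q$ for all $k$. Then there are points $p_1,p_2$ for which the final state is not reached and at most $B\mu$ states are reached.
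\end{lemma}

\begin{proof}
For $k=0,\dots,m$ we define a set $G_k$ of at most $R$ subset sums of $a_1,\dots,a_k$. Let $C_0=\{0\}$, and for $k\ge1$ let $C_k=G_{k-1}\cup(G_{k-1}+a_k)$, so that $|C_k|\le2R$. Let $X_k$ be the set that (F3) provides for $C_k$ and $L_k$. A point $p$ \emph{accepts} $g\in C_k$ at stage $k$ if $p\notin X_k$ and $(p,h_p(g))\in L_k$. Let $\sigma_k(g)$ be the fraction of points that do so. Then $\sum_{g\in C_k}\sigma_k(g)\le\mu$, so the set
\[
G_k=\{g\in C_k\mid\sigma_k(g)\ge\mu/R\}
\]
indeed has at most $R$ elements. Now choose $p_1$ and $p_2$ independently and uniformly, and consider four events.
\begin{itemize}
\item[(i)] One of $p_1,p_2$ lies in some $X_k$. This has probability at most $2(m+1)/B$.
\item[(ii)] At some stage $k$, both points accept some $g\in C_k\setminus G_k$. For a fixed $k$, the probability is at most $\sum_{g\in C_k\setminus G_k}\sigma_k(g)^2\le\mu^2/R=1/B$. In total it is at most $(m+1)/B$.
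\item[(iii)] Some $g\in G_m$ satisfies $h(g)=h(b)$. As $b\notin G_m$, (F2) bounds the probability by $RB/q\le1/B$.
\item[(iv)] There are more than $B\mu$ pairs $(k,g)$ such that $p_1$ accepts $g$ at stage $k$. By Markov's inequality, the probability is at most $(m+1)/B$.
\end{itemize}
Since $B>4m+5$, we can fix $p_1,p_2$ for which none of these events occurs.

We claim that every reached state of stage $k$ equals $(k,h(g))$ for some $g\in G_k$ that $p_1$ accepts at stage $k$. By induction, it equals $(k,h(g))$ for some $g\in C_k$. The state is live and (i) does not occur, so both points accept $g$. As (ii) does not occur, $g\in G_k$. This proves the claim, and the lemma follows because (iii) and (iv) do not occur.
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:main}
For every $\eps>0$, it is \NP-hard to distinguish ordered instances of \spp\ with $\OPT\le2$ from those with $\OPT>n^{1/8-\eps}$. Unless $\NP\subseteq\BPP$, no randomized polynomial-time algorithm distinguishes $\OPT\le2$ from $\OPT>n^{1/6-\eps}$.
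\end{theorem}

\begin{proof}
Fix a large integer $\lambda$ and let $j=\lceil\sqrt{2\lambda+7}\rceil$. Given an instance of Fact~\ref{fact:xc}, choose a prime $B$ between $Cm$ and $2Cm$, where $C$ is a sufficiently large constant depending on $\lambda$. Let $\Delta=B^\lambda$, and take $\rho=B^2\Delta$, $\mu$, $q$ and a good fingerprint family from either part of Lemma~\ref{lem:good}. Define $d$ by
\[
M=B^d=B^3\mu\Delta q^2 .
\]
Thus $d=8\lambda+30$ in case (a) and $d=6\lambda+7j+17$ in case (b).

\paragraph{Construction.}
For each pair of points $p_1,p_2$ we build a skeleton. Every state $(k,y)$ gets a \emph{track}: a path of $6d$ nodes made of $2d$ consecutive triples of the form plain, check, plain. The first $d$ checks carry the literal $(p_1,y_1)$ and the other $d$ carry $(p_2,y_2)$. For each state and each of its successors, we connect the last node of the former track to the first node of the latter through a new plain node. Tracks of stage $k$ begin on level $k(6d+1)$. The start is the first node of the initial track, and the end is the last node of the final track. All these skeletons have the same levels and check levels, and hence the same vertex set $V$, of size at most $BM$.

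Each skeleton is $2q^2$-balanced. Between two plain levels there are at most $2q^2$ arcs, and every position of their segments is uniformly distributed. Next to a check level there is one arc per state $(k,y)$. If $y$ were uniform in $\F_q^2$, then each of $u_\alpha$ and $u'_\alpha$ would be uniform for the check $\alpha$ of this arc. So these arcs cover each vertex at most $q^2/M$ times in expectation.

A skeleton has at most $M$ nodes. We identify $\Gamma$ with $\F_M$ and let the $\xi_\alpha$ be the values, at distinct arguments, of a uniformly random polynomial of degree less than $3d$ over $\F_M$. They are then $3d$-wise independent. Our instance contains the resulting commodity for every pair of points and every such polynomial. It is ordered, has at most $q^2M^{3d}$ commodities, and can be computed in time polynomial in $m$.

\paragraph{Completeness.}
Let $g_0,\dots,g_m$ be the partial sums of a solution. Let $H$ consist of all basic edges and, on the check levels of each stage $k$, all check edges with a literal of the form $(p,h_p(g_k))$. The tail of a check edge determines the second entry of its literal, so $H$ has outdegree at most $B$ by (F1). In every skeleton, the tracks of the states $(k,h(g_k))$ form a path from the start to the end, and $H$ contains the check edges that this path needs. Hence $\OPT\le B$.

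\paragraph{Soundness.}
Suppose that there is no solution, and let $H$ have outdegree at most $\Delta$. Let $L_k$ be the set of literals $(p,y)$ with $\pi_\ell(p,y)\ge1/B$ for at least one of the $2d$ check levels $\ell$ of stage $k$. By Lemma~\ref{lem:open},
\[
|L_k|\le2d\cdot B(d+1)^2\Delta q\le\rho q .
\]
Take the points $p_1,p_2$ from Lemma~\ref{lem:lists} and consider the random commodity of their skeleton.

The track of a state of stage $k$ that is not live has $d$ checks whose literal is outside $L_k$. Whether they are open depends on disjoint triples of nodes, so all of them are open with probability at most $B^{-d}=1/M$. There are at most $mq^2\le M/4$ states. Thus, with probability at least $3/4$, every such track has a closed check. In that case, by induction on the stage, the last node of a track is in $Z$ only if its state is reached. In particular, the end is not in $Z$. Moreover, every arc with head in $Z$ belongs to the set $A$ of arcs incident with the initial track, or with the track of a reached state or of one of its successors. A reached state is itself initial or a successor of a reached state, so $A$ involves at most $2B\mu+1$ tracks, each incident with at most $6d+3$ arcs. Consequently,
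\[
\frac{|A|(d+1)\Delta\cdot2q^2}{M}\le\frac{2(2B\mu+1)(6d+3)(d+1)}{B^3\mu}\le\frac14 .
\]
By Lemma~\ref{lem:follow}, $H$ fails to serve some commodity. Hence $\OPT>\Delta$.

\paragraph{The gap.}
Lemma~\ref{lem:two} with $T=B$ gives an ordered instance with $n\le B^{d+2}$ vertices. Its optimum is at most $2$ in the first case and larger than $B^{\lambda-1}\ge n^{(\lambda-1)/(d+2)}$ in the second. As $\lambda$ grows, the exponent tends to $1/8$ for the deterministic family (a) and to $1/6$ for the random family (b).
\end{proof}

\subsection{The Integrality Gap}

A simpler skeleton shows that the exponent $1/3$ in Theorem~\ref{thm:alg} cannot be improved by a better rounding.

\begin{theorem}\label{thm:gap}
For every $\eps>0$ there are arbitrarily large instances of \spp\ with $|K|=n^{O(1)}$ and $\OPT\ge n^{1/3-\eps}\,\LP$.
\end{theorem}

\begin{proof}
Fix $\lambda$, let $B$ be a large prime, and put $\Delta=B^\lambda$, $q=B^{\lambda+2}$ and $M=B^d=B\Delta q^2$, so $d=3\lambda+5$. For every sequence of literals $(p_1,y_1),\dots,(p_d,y_d)$ we build a skeleton. It has a track of $d$ triples for each $\zeta\in\F_q$, whose $i$-th check carries the literal $(p_i+\zeta,y_i+\zeta)$. An additional start node precedes all tracks and an additional end node follows them. Since $y_i+\zeta$ takes every value once, the skeleton is $q$-balanced. We create commodities from $3d$-wise independent vectors as before. Then $n\le BM$ and $|K|\le q^{2d}M^{3d}$.

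Give value $1$ to all basic edges and $1/q$ to all check edges. The $q$ tracks of a commodity yield $q$ paths that share no check edge, so sending $1/q$ along each of them gives a unit flow within these capacities. Hence $\LP\le B$.

Let $H$ have outdegree at most $\Delta$, and choose the sequence of literals uniformly at random. By Lemma~\ref{lem:open}, the checks of a fixed track are open independently, each with probability at most $(d+1)^2\Delta/q\le1/B$. So there is a sequence for which the end lies in $Z$ with probability at most $q/M\le1/4$. Let $A$ be the set of all $q(3d+1)$ arcs. Then $|A|(d+1)\Delta q/M\le1/4$, and Lemma~\ref{lem:follow} shows that $H$ is not a solution. Thus $\OPT/\LP\ge B^{\lambda-1}\ge n^{(\lambda-1)/(3\lambda+6)}$, and the exponent tends to $1/3$.
\end{proof}

\section{A Lower Bound for Free Routes}\label{sec:free}

Without routes, nothing in the previous construction makes a commodity use the same points throughout. We now enforce this with counters stored in the vertices. A vertex also has to store the current fingerprints, which we hide behind masks. As the lists may then differ from vertex to vertex, we replace the sets $G_k$ of Lemma~\ref{lem:lists} by one set per vertex, and use four points instead of two.

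\begin{theorem}\label{thm:free}
It is \NP-hard to distinguish instances of \rspp\ with $\OPT\le2$ from those with $\OPT>n^{1/40}$, even if $D$ is acyclic.
\end{theorem}

\begin{proof}
Take an instance of Fact~\ref{fact:xc} with $a_1=0$. Let $r=m^{1000}$ and choose a prime $q$ with $10^5m^3r^3\le q\le2\cdot10^5m^3r^3$. All polynomials are taken over $\F_q$.

\paragraph{Counters.}
A \emph{label} is a pair $\theta=(p,\omega)\in\F_q^2$ of a point and a \emph{mask}. Let $\beta=\lceil q^{1/50}\rceil$, assign distinct vectors $z_\theta\in\{0,\dots,\beta-1\}^{100}$ to the labels, and put
\[
\nu(\theta)=(z_\theta,\|z_\theta\|^2)\in\mathcal A:=\Z_{m\beta}^{100}\times\Z_{100m\beta^2}.
\]
For $1\le j\le m$, we have
\begin{equation}\label{eq:convex}
\nu(\theta_1)+\dots+\nu(\theta_j)=j\,\nu(\theta)\quad\Longrightarrow\quad\theta_1=\dots=\theta_j=\theta .
\end{equation}
Indeed, neither side wraps around, so the equation holds over the integers and gives $\sum_i\|z_{\theta_i}-z_\theta\|^2=0$.

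\paragraph{Construction.}
The vertices of $D$ are all tuples $(\tau,x,y,c)$ with a \emph{time} $\tau\in\{0,\dots,4m\}$, a bit $x$, values $y\in\F_q^4$ and counters $c\in\mathcal A^4$. For $k\in[m]$ and $i\in[4]$, the time $\tau=4(k-1)+i-1$ belongs to \emph{round} $k$ and \emph{player} $i$. For each label $(p,\omega)$, a vertex with this time has an edge with that label. The edge increases the time by one, adds $x\,a_k(p)$ to $y_i$, and adds $\nu(p,\omega)$ to $c_i$. If $i<4$, it keeps the bit. If $i=4$, there are two such edges, one for each value of the new bit. By~\eqref{eq:convex}, the endpoints of an edge determine its label.

For all $\mathbf p,\boldsymbol\omega\in\F_q^4$ and $\mathbf c\in\mathcal A^4$, we create a commodity from
\[
(0,0,\boldsymbol\omega,\mathbf c)\qquad\text{to}\qquad\bigl(4m,\ 0,\ (\omega_i+b(p_i))_{i\in[4]},\ (c_i+m\,\nu(p_i,\omega_i))_{i\in[4]}\bigr).
\]
By~\eqref{eq:convex}, every path in $D$ between these two vertices uses the label $(p_i,\omega_i)$ in all moves of player $i$.

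A \emph{configuration} at a time $\tau$ of round $k$ and player $i$ is a pair $\gamma=(g,x)$ of a subset sum $g$ of $a_1,\dots,a_{k-1}$ and a bit $x$. For a given commodity, let $v(\tau,\gamma)$ be the vertex with time $\tau$ and bit $x$ whose entries for player $j$ are
\[
\begin{array}{lll}
\omega_j+g(p_j)+x\,a_k(p_j) &\text{and}\quad c_j+k\,\nu(p_j,\omega_j) &\text{if } j<i,\\
\omega_j+g(p_j) &\text{and}\quad c_j+(k-1)\,\nu(p_j,\omega_j) &\text{if } j\ge i.
\end{array}
\]
A path of the commodity in $D$ whose bits in rounds $1,\dots,m$ are $x_1,\dots,x_m$ has the configuration $\gamma=(\sum_{l<k}x_la_l,\,x_k)$ at time $\tau$, and is then at $v(\tau,\gamma)$. We will use two observations.
\begin{itemize}
\item[(O1)] For fixed $\tau$, $\gamma$ and $\mathbf p$, the map $(\boldsymbol\omega,\mathbf c)\mapsto v(\tau,\gamma)$ is a bijection onto the vertices with time $\tau$ and bit $x$. So for uniformly random $\mathbf p,\boldsymbol\omega,\mathbf c$, the vertex $v(\tau,\gamma)$ is uniform among these and independent of $\mathbf p$.
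\item[(O2)] If $v(\tau,\gamma)$ has values $y$, then the path leaves it by an edge with label $(p_i,y_i-g(p_i))$. So the next vertex is determined by $v(\tau,\gamma)$, $\gamma$, $p_i$ and the next bit.
\end{itemize}

\paragraph{Completeness.}
Let $x_1,\dots,x_m$ be a solution with partial sums $g_k$. We may assume $x_1=0$, and we set $x_{m+1}=0$. At each vertex of round $k$ and player $i$ that has bit $x_k$ and values $y$, take for every point $p$ the edge with label $(p,y_i-g_{k-1}(p))$; if $i=4$, take the one with new bit $x_{k+1}$. These edges serve all commodities, so $\OPT\le q$.

\paragraph{Soundness.}
Suppose that there is no solution, and let $H\subseteq\tc(D)$ have outdegree at most $rq$. An edge of $H$ that is not in $D$ is a \emph{shortcut}; it advances the time by at least two. Put $\sigma=1/(100mr)$ and $R=2r/\sigma=200mr^2$.

Let $v$ be a vertex of player $i$ with bit $x$ and values $y$. A configuration $(g,x)$ at the time of $v$ is \emph{popular at $v$} if, for at least $\sigma q$ points $p$, the graph $H$ contains an edge of $D$ that leaves $v$ with label $(p,y_i-g(p))$. Fewer than $R$ configurations are popular at $v$. Otherwise we could apply Lemma~\ref{lem:johnson} to $R$ of them and to the at most $rq$ pairs $(p,y_i-\omega)$ given by the labels $(p,\omega)$ of these edges. This would yield $2rq=R\sigma q\le rq+mR^2$, contradicting the choice of $q$.

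Choose $\mathbf p,\boldsymbol\omega,\mathbf c$ uniformly at random. Call $(\tau,\gamma)$ an \emph{anchor} if $\gamma$ is popular at $v(\tau,\gamma)$, or if $\tau=0$ and $\gamma=(0,0)$. By (O1), the expected number of anchors is at most $4m\cdot2R+1\le9mR$.

Suppose that $H$ serves the commodity by a path $Q$. Expand $Q$ to a path in $D$, with vertex $v_\tau$ and configuration $\gamma_\tau$ at each time $\tau<4m$. Let $\tau$ be largest such that $Q$ reaches $v_\tau$ without a shortcut and $(\tau,\gamma_\tau)$ is an anchor. One of the following holds.
\begin{enumerate}
\item We have $\tau\ge4m-2$. Then $\gamma_\tau=(g,x)$ belongs to round $m$, and $g+xa_m$ agrees with $b$ at $p_1$.
\item We have $\tau\le4m-3$, and for some $j\in\{0,1,2\}$ the path $Q$ leaves $v_{\tau+j}$ by a shortcut.
\item We have $\tau\le4m-3$, the path $Q$ leaves $v_{\tau+1}$ and $v_{\tau+2}$ by edges of $D$, and for $j\in\{1,2\}$ the configuration $\gamma_{\tau+j}$ is not popular at $v_{\tau+j}$.
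\end{enumerate}

Fix a pair $(\tau,\gamma)$ and condition on the vertex $v(\tau,\gamma)$. This decides whether the pair is an anchor, and by (O1) it leaves $\mathbf p$ uniform. We bound the probability that one of the three cases occurs with $\gamma_\tau=\gamma$. Case~1 has probability at most $m/q$, because $g+xa_m\ne b$.

In the other cases there are at most two choices for $(\gamma_{\tau+1},\gamma_{\tau+2})$, since at most one new bit is chosen. Fix one. Let $i_0,i_1,i_2,i_3$ be the four players in the cyclic order that begins with the player of time $\tau$. By (O2), the vertex $v_{\tau+j}$ is determined by $p_{i_0},\dots,p_{i_{j-1}}$. A shortcut from $v_{\tau+j}$ spans moves of both $i_j$ and $i_{j+1}$. By~\eqref{eq:convex}, the counters of its endpoints determine the only values of $p_{i_j}$ and $p_{i_{j+1}}$ for which it can lie on $Q$. So Case~2 has probability at most $rq/q^2$ for each $j$. In Case~3, for $j=1$ and then for $j=2$, the point $p_{i_j}$ must be one of fewer than $\sigma q$ points determined by $v_{\tau+j}$ and $\gamma_{\tau+j}$. This has probability at most $\sigma^2$.

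Summing over all anchors, $H$ serves the random commodity with probability at most
\[
9mR\Bigl(\frac mq+\frac{6r}q+2\sigma^2\Bigr)\le\frac{12600\,m^3r^3}{q}+0.36<1 .
\]
Hence $\OPT>rq$.

\paragraph{The gap.}
We have $|\mathcal A|=O(m^{101}q^{2.04})$, so $D$ has $O(m^{405}q^{12.16})$ vertices. Lemma~\ref{lem:two} with $T=q$ gives an acyclic instance with $n=O(m^{405}q^{13.16})=O(r^{39.93})$ vertices, so $n\le r^{40}$ for large $m$. Its optimum is at most $2$ in the first case and larger than $r$ in the second.
\end{proof}

\section{Structural Restrictions}\label{sec:struct}

Earlier approximation algorithms concern special trees, so it is natural to ask how far they can be extended. Here, trees and treewidth refer to the underlying undirected graph of $D$. We first handle all trees.

\begin{theorem}\label{thm:trees}
On trees, \spp\ has a randomized polynomial-time $O(\log^2n)$-approximation.
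\end{theorem}

\begin{proof}
We use the heavy-path decomposition~\cite{ST}. Root the tree, and for each inner vertex call one child with a largest subtree \emph{heavy}. Let $F$ be the set of edges of $D$ that lead from a vertex to its parent or to its heavy child. Then $F$ has outdegree at most two. A route first ascends and then descends, and each of its edges outside $F$ descends into a subtree of at most half the size. So the route splits into at most $1+\log_2n$ subpaths of $F$.

Single out the cuts that meet each of these subpaths in a possibly empty suffix. There are at most $N=(n+1)^{1+\log_2n}$ of them, and $|K|\le n^2$. Lemma~\ref{lem:sample} gives a graph $H_1$ of outdegree $O(\LP\log^2n)$ that crosses all of them. The set of vertices reachable from the source in $(H_1\cup F)\cap D_\kappa$ meets every subpath in a suffix, and no edge of $H_1\cap D_\kappa$ leaves it. Hence it contains the destination, and $H_1\cup F$ is a solution.
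\end{proof}

In an orientation of a tree each commodity has a unique route, so there the theorem also applies to \rspp. One step beyond trees, the ratio becomes polynomial.

\begin{theorem}\label{thm:tw}
For every $\eps>0$, it is \NP-hard to distinguish instances of \spp\ with $\OPT\le2$ from those with $\OPT>n^{1/17-\eps}$, even if $D$ is acyclic, planar and of treewidth two.
\end{theorem}

\begin{proof}
Take an ordered instance $\I$ from Theorem~\ref{thm:main} with vertex set $[n_0]$. Let $\Delta=\lfloor n_0^{1/8-\eps}\rfloor$ and $N=(n_0+1)\Delta+1$. The new network has \emph{hubs} $o_0,\dots,o_{n_0}$ and a vertex $(v,i)$ for all $v\in[n_0]$ and $i\in[N]$. Its edges are $(o_{v-1},o_v)$, $(o_{v-1},(v,i))$ and $((v,i),o_v)$. It is acyclic and planar, and the bags $\{o_{v-1},(v,i),o_v\}$ in lexicographic order form a path decomposition of width two. For every route $(v_0,\dots,v_\ell)$ of $\I$ and every $i\in[N]$, we create a commodity whose route visits $(v_0,i),\dots,(v_\ell,i)$ and all hubs between them.

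A solution of $\I$, repeated for every $i$, solves the new instance with the same outdegree. Conversely, let $H$ solve the new instance with outdegree at most $\Delta$. Fewer than $N$ edges of $H$ leave hubs, so there is an index $i$ such that no edge leads from a hub to a vertex $(v,i)$. The paths that serve the commodities with this index end at such vertices, and therefore avoid all hubs. They form a solution of $\I$ with outdegree at most $\Delta$. The new instance has $n=O(n_0^{17/8})$ vertices, so $\Delta\ge n^{1/17-\eps}$ for large $n_0$.
\end{proof}

\section{Concluding Remarks and Discussion}

The near-optimal guarantees of Van Dyk et al.~\cite{VKKM} for special trees have no counterpart on arbitrary networks: there, both \spp\ and \rspp\ have polynomial approximation thresholds. All of our hardness results hold when two sort points per facility suffice. Hence no algorithm with running time $(n|K|)^{f(\OPT)}$, for any function $f$, achieves a ratio of $n^{o(1)}$ unless $\mathsf P=\NP$. For fixed routes, this remains true when treewidth is added as a parameter.

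We have not determined the exact exponents. For \spp, the exponent lies between $1/8$ (or $1/6$, if $\NP\not\subseteq\BPP$) and $1/3$, and by Theorem~\ref{thm:gap} a better algorithm would need more than the natural linear program. We also do not know whether trees admit a constant ratio. Finally, Ganian et al.~\cite{GHW} observed that the two problems behave alike under all parameterizations they considered. The proof of Theorem~\ref{thm:tw} relies on fixed routes, so approximation on networks of bounded treewidth is a setting in which the two may differ.

\end{document}
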